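\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Weighted max-sum diversity:\\ approximation thresholds for geometric quadratic assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Max-sum diversification} asks for $k$ points with the largest sum of pairwise distances. It has a PTAS for distances of negative type. If the points are placed in slots, and every pair of slots has its own nonnegative weight, one obtains the \emph{maximum quadratic assignment problem}. The best published ratio for its metric case is about $0.316$.

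In this paper, we show that the approximability of this problem depends on the geometry of the distance. For distances of negative type the threshold is exactly $1/2$, already for the $\ell_1$ norm. For every $\ell_p$ norm with $1<p\le2$ it is strictly larger. It equals $2^{-1/p}$ for all $p$ in an interval $[1,p_0]$ with $p_0>1$, and for Euclidean distances it lies between $0.59$ and $1/\sqrt2$. The algorithms work for arbitrary weights and in arbitrary dimension. The hardness results assume the Small-Set Expansion Hypothesis.

We round a Lasserre relaxation by correlated stochastic localization. The analysis rests on geometric inequalities which show that the correlation gains value whenever independent rounding loses more than a factor $2^{1/p}$.
\end{abstract}

\section{Introduction}

A diverse selection of documents often has to be arranged as well: on a page, in a ranking, or in a schedule. Two similar items then do more harm side by side than far apart. This is modeled by giving each pair of positions a weight, which says how much their dissimilarity matters.

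Formally, we are given a set $X$ of $n$ points with a distance $d$, and $n$ \emph{slots} with symmetric weights $w_{ij}\ge0$, where $w_{ii}=0$. The \emph{maximum quadratic assignment problem} (Max-QAP) is
\begin{equation}\label{eq:qap}
\begin{array}{ll}
\text{maximize} & \val(y)=\sum_{i<j}w_{ij}\,d(y_i,y_j)\\[1mm]
\text{subject to} & y:[n]\to X\ \text{ is a bijection.}
\end{array}
\end{equation}
If the weights form a $k$-clique, this is max-sum diversification with a cardinality constraint. If they form a Hamiltonian cycle, it is the maximum traveling salesman problem. With arbitrary weights, points on a line give maximum linear arrangement, and copies of the vertices of a regular simplex give Max-$k$-Cut with prescribed part sizes.

\medskip\noindent
We briefly review earlier work. For clique weights and general metrics, the ratio $1/2$ is attainable~\cite{HRT} and is optimal under the planted clique assumption~\cite{BLY}. Cevallos, Eisenbrand and Zenklusen~\cite{CEZ} asked whether the distances that occur in applications allow more. They gave a PTAS for all distances of \emph{negative type}, even under a matroid constraint; see also~\cite{CEZ2}. This class contains the $\ell_1$, $\ell_2$, cosine and Jaccard distances. Their method uses the concavity of the objective at fixed cardinality, which is lost for general weights.

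For general weights much less is known. With no assumption on $d$, Max-QAP can be approximated within a factor $O(\sqrt n)$, and no constant factor is possible under standard assumptions~\cite{MMS}. For metrics, Arkin, Hassin and Sviridenko~\cite{AHS} obtained the ratio $1/4$. Nagarajan and Sviridenko~\cite{NS} improved it to $(e-1)/(2e)\approx0.316$. We know of no better published ratio for Euclidean distances. Better ratios are known for particular point sets, notably $0.85$ for Max-Cut with prescribed sizes~\cite{RT}.

\subsubsection*{Contributions of this paper}

How much does geometry help when the weights are arbitrary? We say that $d$ has \emph{$p$-negative type} if $d^p$ is of negative type. For $1\le p\le2$, the $\ell_p$ distance has this property. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0\in(1,2)$ with the following property. Let
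\[
c_p=2^{-1/p}\quad\text{for }1\le p\le p_0,\qquad\text{and}\qquad c_2=0.59 .
\]
For each of these $p$ and every fixed $\eps>0$, there is a randomized polynomial-time algorithm for Max-QAP with distances of $p$-negative type whose expected value is at least $(c_p-\eps)\OPT$.
\end{theorem}

Since $p$-negative type implies $p_0$-negative type for $p\ge p_0$, the ratio exceeds $1/2$ for every $p\in(1,2]$. On $[1,p_0]$ the theorem is optimal.

\begin{theorem}\label{thm:hard}
Assume the Small-Set Expansion Hypothesis. For every $p\in[1,2]$ and $\eps>0$, it is NP-hard to approximate Max-QAP with $\ell_p$ distances within $2^{-1/p}+\eps$.
\end{theorem}

Thus the $\ell_1$ and $\ell_2$ norms, which behave alike for clique weights, have different thresholds in general. We do not determine the threshold for $p_0<p\le2$. The constant $p_0$ given by our proof is close to $1$, and the exponent of the running time grows very quickly with $1/\eps$.

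Theorem~\ref{thm:main} is proved in three steps.
\begin{enumerate}[a)]
\item We split the instance into distance scales. In each scale we replace the points by a constant number of \emph{labels}. A label records a low-dimensional position and the length of a remainder, and the remainders can be made nearly orthogonal (Section~\ref{sec:relax}).
\item We round the relaxation by letting the label distribution of each slot perform a random walk. The walks of different slots are correlated as the relaxation prescribes (Section~\ref{sec:round}).
\item We show that this correlation compensates for the loss of independent rounding (Section~\ref{sec:ineq}). The factor $2^{1/p}$ that remains is the ratio between the distances of antipodal and of orthogonal remainders.
\end{enumerate}
Several tools are borrowed. Rounding by Gaussian projections is due to Goemans and Williamson~\cite{GW}. Conditioning a Lasserre solution to remove global correlation, and then rounding with exact marginals, comes from~\cite{BRS,RT}. The random walk is a discrete form of Eldan's stochastic localization~\cite{Eldan}, and correlated Brownian motions were used to round semidefinite programs in~\cite{Sticky}.

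\section{Preliminaries}

Unless stated otherwise, $O(\cdot)$ hides absolute constants. As usual, we ignore the exponentially small numerical errors in embeddings, semidefinite programs and Gaussian samples.

\subsubsection*{Norms and embeddings}

A distance is a symmetric nonnegative function that vanishes on the diagonal. It is of \emph{negative type} if $\sum_{a,b}x_ax_b\,d(a,b)\le0$ whenever $\sum_ax_a=0$. By Schoenberg's theorem~\cite{Sch}, this holds if and only if $d$ is a squared Euclidean distance. In that case $d^t$ is of negative type for all $0<t\le1$.

We fix $p\in[1,2]$, put $\alpha=2/p\in[1,2]$, and write $|\cdot|$ for the Euclidean norm. We may thus assume that $X$ is a multiset in $\R^n$ and that
\[
d(a,b)=|a-b|^\alpha .
\]
We use this formula for all vectors. For $0<\eps\le1$, the mean value theorem gives
\begin{equation}\label{eq:perturb}
\bigl|\,|u+v|^\alpha-|u|^\alpha\bigr|\le4\eps|u|^\alpha+4|v|^\alpha/\eps ,
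\end{equation}
as one sees by treating the cases $|v|\le\eps|u|$ and $|v|>\eps|u|$ separately.

\subsubsection*{The Lasserre hierarchy}

A \emph{level-$t$ solution} of~\eqref{eq:qap} consists of $X$-valued variables $Y_1,\dots,Y_n$, with consistent joint distributions for any $t+2$ of them. The following properties hold, also after conditioning on any event of positive probability that involves at most $t$ variables.
\begin{itemize}
\item[(L1)] The matrix $(\Pr[Y_i=a])_{i,a}$ is doubly stochastic.
\item[(L2)] The covariance matrix of the indicators $\one[Y_i=a]$ is positive semidefinite.
\end{itemize}
A level-$t$ solution with $\val(Y):=\sum_{i<j}w_{ij}\,\E\,d(Y_i,Y_j)\ge\OPT$ can be computed in time $n^{O(t)}$; see, e.g.,~\cite{BRS,RT}.

\subsubsection*{Correlated Gaussians}

Let $g,g'$ be jointly Gaussian standard vectors with $\E\,g{g'}^T=\rho\cdot\mathrm{Id}$. For vector-valued functions $f,f'$ of mean zero, Gebelein's inequality states that
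\begin{equation}\label{eq:geb}
|\E\ip{f(g)}{f'(g')}|\le|\rho|\,\bigl(\E|f|^2\;\E|f'|^2\bigr)^{1/2}.
\end{equation}
It follows from the Hermite expansion.

\section{A relaxation with a constant number of labels}\label{sec:relax}

Let $1/\eps\ge2$ be an integer. We assume $n\ge1/\eps$, since otherwise we use brute force. Let $w_i=\sum_jw_{ij}$ be the \emph{weight} of slot $i$, and let $W=\sum_iw_i$. Order the slots so that $w_1\ge\dots\ge w_n$. Move the centroid of $X$ to the origin, and order the points so that $|x_1|\ge\dots\ge|x_n|$. Put
\[
\Lambda=\sum_iw_i|x_i|^\alpha .
\]
We may assume $\Lambda>0$, since otherwise $\OPT=0$. The next lemma allows us to measure errors against $\Lambda$.

\begin{lemma}\label{lem:star}
$\Lambda\le8\,\OPT$.
\end{lemma}

\begin{proof}
Start with $y_i=x_i$. Mark each slot independently with probability $1/2$, and permute the points of the marked slots uniformly. With probability $1/4$, slot $j$ is marked and slot $i$ is not. In that case $j$ receives each $x_l$ with $l\ne i$ with probability at least $1/(2n)$. By convexity, this event contributes at least $\frac1{8n}\sum_l|x_i-x_l|^\alpha\ge|x_i|^\alpha/8$ to $\E\,d(y_i,y_j)$. The event with $i$ and $j$ exchanged contributes at least $|x_j|^\alpha/8$. Now sum over all pairs.
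\end{proof}

\subsection*{Splitting into scales}

Fix a solution $Y$ of sufficiently large constant level with $\val(Y)\ge\OPT$. Let $\mass(a)=\sum_iw_i\Pr[Y_i=a]$. By (L1) and the rearrangement inequality, $\sum_a\mass(a)|a|^\alpha\le\Lambda$.

Define $r_0$ by $Wr_0^\alpha=\Lambda/\eps$. Fewer than $\eps n$ points have norm above $r_0$, as otherwise $\Lambda>\eps Wr_0^\alpha$. We now use the standard shifting argument. Consider the rings $r_0\eps^{-2(k-1)}<|a|\le r_0\eps^{-2k}$ for $k\ge1$. For some residue class of $k$ modulo $\eps^{-2}$, the points in these rings satisfy $\sum\mass(a)|a|^\alpha\le\eps^2\Lambda$. We set these points aside. The others form \emph{shells}
\[
X_0=\{a\in X:|a|\le R_0\},\qquad X_\ell=\{a\in X:\eps^{-2}R_{\ell-1}<|a|\le R_\ell\}\quad(\ell\ge1),
\]
where $R_\ell=R_0\theta^{-\ell}$, $\theta=\eps^{2/\eps^2}$ and $r_0\le R_0\le r_0/\theta$.

Let $D_\ell=w_1+\dots+w_{|X_\ell|}$. By (L1), the mass of $X_\ell$ is at most $D_\ell$, and this remains true after conditioning. If $\ell\ge1$ and $|X_\ell|\ge i$, then $R_\ell\le|x_i|/\theta$. Summing a geometric series for each $i$ gives
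\begin{equation}\label{eq:sumshell}
\sum_\ell D_\ell R_\ell^\alpha\le\theta^{-2}(\eps^{-1}+2)\Lambda .
\end{equation}

A \emph{partial placement} maps some of the slots injectively to points. The other slots are \emph{empty}, and they count as lying at the origin when we evaluate $\val$. Let $Y_i^\ell$ equal $Y_i$ if $Y_i\in X_\ell$, and $0$ otherwise. The following theorem is proved in Section~\ref{sec:round}.

\begin{theorem}\label{thm:shell}
Let $\delta\in(0,1)$, and let the level of $Y$ be large enough in terms of $\delta$. For each shell, one can compute in polynomial time a random partial placement $y^\ell$ into $X_\ell$ with
\[
\E\,\val(y^\ell)\ge c_p\val(Y^\ell)-O(\sqrt\delta)\,D_\ell R_\ell^\alpha .
\]
The expected weight of its empty slots is at most $\sum_iw_i\Pr[Y_i\notin X_\ell]+O(\sqrt\delta)D_\ell$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $u^\ell,v^\ell\in X_\ell\cup\{0\}$ for every $\ell$. Let $u$ and $v$ be the last nonzero terms of these two sequences, or $0$ if there is none. We claim that
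\begin{equation}\label{eq:additive}
\Bigl|d(u,v)-\sum_\ell d(u^\ell,v^\ell)\Bigr|\le O(\eps)(|u|^\alpha+|v|^\alpha).
\end{equation}
Let $\ell$ be the last index at which one of the sequences is nonzero, and let $M=\max(|u|,|v|)$. The case $\ell=0$ is trivial. Otherwise $R_{\ell-1}\le\eps^2M$. Hence the earlier terms sum to $O(\eps^2)M^\alpha$, and $u-v$ is within $\eps^2M$ of $u^\ell-v^\ell$. The claim follows from~\eqref{eq:perturb}.

By~\eqref{eq:perturb}, moving the points that were set aside to the origin changes $\val(Y)$ by $O(\eps)\Lambda$. So~\eqref{eq:additive} gives $\sum_\ell\val(Y^\ell)\ge\OPT-O(\eps)\Lambda$.

Using~\eqref{eq:sumshell}, choose $\delta=\delta(\eps)$ with $\sqrt\delta\sum_\ell D_\ell R_\ell^\alpha\le\eps^2\Lambda$. Apply Theorem~\ref{thm:shell} to every nonempty shell, and let each slot keep the point it receives from the outermost shell that fills it. This is a partial placement $y$, so $\sum_iw_i|y_i|^\alpha\le\Lambda$. By~\eqref{eq:additive} again,
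\[
\E\,\val(y)\ge c_p\OPT-O(\eps)\Lambda .
\]

It remains to complete $y$. A point outside $X_0$ has norm above $R_0$, and it was either set aside or has norm above $\eps^{-2}R_0$. Thus $R_0^\alpha\sum_iw_i\Pr[Y_i\notin X_0]\le2\eps^2\Lambda$. The expected weight of the empty slots of $y^0$, and hence of $y$, is therefore $O(\eps^2)\Lambda/R_0^\alpha$.

Choose a uniformly random set $Z$ of $\lceil\eps n\rceil$ slots and remove their points. Since $|X_0|\ge n-|Z|$, we can fill all empty slots outside $Z$ with unused points of $X_0$. By~\eqref{eq:perturb} this costs $O(\eps)\Lambda$ in expectation. Finally, fill $Z$ arbitrarily. Each pair of slots meets $Z$ with probability $O(\eps)$. By Lemma~\ref{lem:star}, the resulting bijection has expected value at least $(c_p-O(\eps))\OPT$.
\end{proof}

\subsection*{Labels}

From now on we consider one shell. We scale so that $R_\ell=1$, and write $D=D_\ell$ and $N=|X_\ell|$. A \emph{label} $\tau$ carries a vector $h$ and a number $r\ge0$. It stands for points $h+z$, where $z$ has length $r$ and is orthogonal to the vectors of all labels. For two labels with data $(h,r)$ and $(h',r')$, define
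\[
d^+(\tau,\tau')=\bigl(|h-h'|^2+(r+r')^2\bigr)^{1/p},\qquad
d^\circ(\tau,\tau')=\bigl(|h-h'|^2+r^2+r'^2\bigr)^{1/p}.
\]
These are the distances for antipodal and for orthogonal remainders. Clearly $d^+\le2^{1/p}d^\circ$. Empty slots have the special label $\bot$, with $h=0$ and $r=0$.

\begin{lemma}\label{lem:labels}
One can efficiently discard points of mass at most $2\delta D$ from $X_\ell$ and label the rest so that the following hold. The number $q$ of labels, including $\bot$, is bounded in terms of $\delta$, and every label has $|h|^2+r^2\le1$.
\begin{enumerate}[i)]
\item Let $A_i$ be the label of $Y_i$, or $\bot$ if $Y_i$ has no label. Then
\[
\sum_{i<j}w_{ij}\,\E\,d^+(A_i,A_j)\ge\val(Y^\ell)-O(\sqrt\delta)D .
\]
\item Let $N_\tau$ be the number of points with label $\tau$. Suppose that $\tau_1,\dots,\tau_n$ use each $\tau\ne\bot$ at most $N_\tau$ times. Then one can efficiently sample a partial placement $y$ into $X_\ell$, filling exactly the slots with $\tau_i\neq\bot$, such that
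\[
\E\,\val(y)\ge\sum_{i<j}w_{ij}\,d^\circ(\tau_i,\tau_j)-O(\sqrt\delta)D .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use an energy argument, as in the regularity lemma. Let $B=\lceil\delta^{-2}\rceil$ and $\eta=\delta/B^3$. We maintain a subspace $F$, initially $\{0\}$. Write each point as $a=h_a+z_a$ with $h_a\in F$ and $z_a\perp F$. Using a grid, partition $X_\ell$ into cells in which the pairs $(h_a,|z_a|)$ have diameter at most $\delta$. The number of cells is bounded in terms of $\delta$ and $\dim F$. Call a cell $C$ \emph{bad} if some unit vector $\xi\perp F$ satisfies
\[
\sum_{a\in C}\mass(a)\ip{z_a}{\xi}^2>\eta\,\mass(C).
\]
If the bad cells have total mass above $\eta D$, add one such $\xi$ per bad cell to $F$ and repeat. Each round lowers $\sum_a\mass(a)|z_a|^2\le D$ by at least $\eta^2D$, so there are at most $\eta^{-2}$ rounds. At the end, discard the bad cells. Each remaining cell becomes a label, with $(h,r)=(h_a,|z_a|)$ for one of its points $a$.

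Consider a remaining cell $C$ with $r>2\delta$. Its points have $|z_a|^2>1/B$. A \emph{block} is a set of $B$ points of $C$ with $|\ip{z_a}{z_b}|\le1/B$ for all $a\ne b$. For a fixed $a$, the points $b\in C$ that violate this inequality include $a$ itself, and they have mass at most $\eta B^2\mass(C)$. So we can greedily extract disjoint blocks until the leftover mass is at most $\eta B^3\mass(C)=\delta\,\mass(C)$. Discard the leftover points.

Moving all discarded points to the origin changes $\val(Y^\ell)$ by $O(\delta)D$. For points $a,b$ with labels $\tau,\tau'$, where $\bot$ stands for the origin, we have
\[
d^\circ(\tau,\tau')^p-2|\ip{z_a}{z_b}|-O(\delta)\le|a-b|^2\le d^+(\tau,\tau')^p+O(\delta).
\]
There is no error if both labels are $\bot$, and the other pairs of slots have total expected weight at most $D$. Since $x\mapsto x^{1/p}$ is subadditive and $p\le2$, the upper bound gives i).

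For ii), place the slots of each label injectively on points of that label. Then permute every block uniformly and independently. The Gram matrix of the remainders in a block has norm at most $2$. Hence a random point $a$ of a block satisfies $\E\ip{z_a}{z}^2\le2/B$ for each fixed $z$ with $|z|\le1$. It follows that $\E|\ip{z_{y_i}}{z_{y_j}}|=O(\delta)$ when $i$ and $j$ lie in different blocks. The same bound holds by construction within a block, and when one of the labels has $r\le2\delta$. The filled slots have weight at most $D$, so the lower bound and Jensen's inequality give ii).
\end{proof}

The kernel $d^\circ$ satisfies the negative type inequalities, although its diagonal need not vanish. To see this, replace each label by the uniform distribution on $M$ points $h+r\xi$, with new orthonormal directions $\xi$, and let $M\to\infty$. Put $e(\tau)=d^\circ(\tau,\tau)/2=2^{1/p-1}r^\alpha$. Schoenberg's theorem gives vectors $\varphi(\tau)\in\R^q$ with
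\begin{equation}\label{eq:phi}
d^\circ(\tau,\tau')=|\varphi(\tau)-\varphi(\tau')|^2+e(\tau)+e(\tau').
\end{equation}
We take $\varphi(\bot)=0$, so that $|\varphi(\tau)|\le1$. Concavity of $x^{1/p}$ and the power mean inequality give
\begin{equation}\label{eq:plus}
d^+(\tau,\tau')-d^\circ(\tau,\tau')\le(r+r')^\alpha-(r^2+r'^2)^{\alpha/2}\le(2^{1/p}-1)\bigl(e(\tau)+e(\tau')\bigr).
\end{equation}

\section{Rounding by correlated localization}\label{sec:round}

Let $A_1,\dots,A_n$ be the labels of a solution, which may have been conditioned. Define
\[
\pi_i=\Pr[A_i\ne\bot],\qquad m_i=\E\,\varphi(A_i),\qquad C_{ij}=\E\ip{\varphi(A_i)-m_i}{\varphi(A_j)-m_j},\qquad s_i=\sqrt{C_{ii}},
\]
\[
\Gamma_{ij}=\sum_{\tau,\tau'}\Cov\bigl(\one[A_i=\tau],\one[A_j=\tau']\bigr)^2 .
\]
Then $\sum_iw_i\pi_i\le D$, $s_i^2\le\pi_i$ and $|C_{ij}|\le q\sqrt{\Gamma_{ij}}$. For $i\ne j$, let $\rho_{ij}=C_{ij}/(s_is_j)$ if $s_i,s_j\ge\delta$, and let $\rho_{ij}=0$ otherwise. With $\rho_{ii}=1$, the matrix $\rho$ is positive semidefinite by (L2).

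\subsection*{The rounding procedure}

Each slot $i$ holds a distribution $\nu_i$ on labels, initially the law of $A_i$. Let $T=\lceil\delta^{-3}\rceil$, and let the step size $\lambda$ be small in terms of $q$ and $\delta$. We repeat the following step $T/\lambda$ times.

Draw fresh jointly Gaussian standard vectors $g_1,\dots,g_n\in\R^q$ with $\E\,g_ig_j^T=\frac12\rho_{ij}\mathrm{Id}$ for $i\ne j$. Let $\xi_i=\sqrt\lambda\,g_i$ if this vector has norm at most $1/2$, and let $\xi_i=0$ otherwise. With $\bar\varphi_i=\sum_\tau\nu_i(\tau)\varphi(\tau)$, update
\[
\nu_i(\tau)\leftarrow\nu_i(\tau)\bigl(1+\ip{\varphi(\tau)-\bar\varphi_i}{\xi_i}\bigr).
\]
At the end, draw a label $\hat A_i$ from each $\nu_i$ independently. Each $\nu_i$ remains a probability distribution and is a martingale. Hence $\hat A_i$ has the same law as $A_i$.

To analyze a pair of slots we need three quantities. Let $(A,B)$ be a pair of random labels. Let $A',A''$ have the law of $A$ and let $B',B''$ have the law of $B$, all four being independent. Put
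\[
\Delta_A=\varphi(A')-\varphi(A''),\quad\Delta_B=\varphi(B')-\varphi(B''),\quad K=\ip{\Delta_A}{\Delta_B},\quad H=|\Delta_A|^2+|\Delta_B|^2 .
\]
Note that $|K|\le H/2$. With the convention $0/0=0$, define
\[
L=\E\,d^+(A,B),\qquad I=\E\,d^\circ(A',B'),\qquad G=\E\,\frac{K^2}{H}.
\]
Here $L$ is the value of the relaxation and $I$ is the value of independent rounding. The quantity $G$ will bound the gain from correlation. We postpone the proof of the following lemma to Section~\ref{sec:ineq}.

\begin{lemma}\label{lem:key}
There is an absolute constant $p_0\in(1,2)$ such that every pair of random labels satisfies the following.
\begin{enumerate}[i)]
\item If $p=2$ and $L>\sqrt2\,I$, then $G\ge\frac I4\bigl(\frac{L^2}{2I^2}-1\bigr)^2$.
\item If $1\le p\le p_0$, then $2^{-1/p}L\le I+\frac25G$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:edge}
For all $i\ne j$,
\[
\E\,d^\circ(\hat A_i,\hat A_j)\ge c_p\,\E\,d^+(A_i,A_j)-O(\sqrt\delta)(\pi_i+\pi_j).
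\]
\end{lemma}

\begin{proof}
Let $L,I,G$ belong to the pair $(A_i,A_j)$. Let $R$ be the left-hand side, and let $J=\E[e(A_i)+e(A_j)]$. By~\eqref{eq:phi}, we have $\E\,d^\circ(A_i,A_j)=I-2C_{ij}$ and $I\ge s_i^2+s_j^2+J$. By~\eqref{eq:plus},
\begin{equation}\label{eq:L}
L\le I-2C_{ij}+(2^{1/p}-1)J .
\end{equation}
Since the marginals are preserved, the final means satisfy
\begin{equation}\label{eq:R}
R=I-2\,\E\ip{\bar\varphi_i-m_i}{\bar\varphi_j-m_j}.
\end{equation}
Recall that $c_p\le2^{-1/p}$. There are three cases.

\emph{Case 1: $\min(s_i,s_j)<\delta$.} The two slots are rounded independently, so $R=I$. By~\eqref{eq:L}, $L\le2^{1/p}I+2\delta$. For a second bound, let $S=\E[d^\circ(A_i,\bot)+d^\circ(A_j,\bot)]$. The triangle inequality gives $L\le2^{\alpha-1}S\le2^{1/p}S$. The outcomes with exactly one label $\bot$ give $I\ge S-2\pi_i\pi_j$. Thus
\[
L-2^{1/p}I\le\min(2\delta,4\pi_i\pi_j)=O(\sqrt\delta)(\pi_i+\pi_j).
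\]

\emph{Case 2: $s_i,s_j\ge\delta$ and $\rho_{ij}\ge0$.} Apply~\eqref{eq:geb} to~\eqref{eq:R}. This gives $R\ge I-C_{ij}\ge\E\,d^\circ(A_i,A_j)\ge2^{-1/p}L$.

\emph{Case 3: $s_i,s_j\ge\delta$ and $\rho_{ij}=-\gamma<0$.} We first show that
\begin{equation}\label{eq:gain}
R\ge I+\gamma G-2\delta^3 .
\end{equation}
Let $\Sigma_i$ be the covariance matrix of $\varphi$ under the current $\nu_i$. One step moves $\bar\varphi_i$ by $\Sigma_i\xi_i$. So it lowers $2\ip{\bar\varphi_i}{\bar\varphi_j}$ by $\gamma\lambda\operatorname{tr}(\Sigma_i\Sigma_j)+O_q(\lambda^2)$ in expectation. Moreover
\[
\operatorname{tr}(\Sigma_i\Sigma_j)=\frac14\sum_{\tau_1,\dots,\tau_4}K^2\,\Pi,\qquad\Pi=\nu_i(\tau_1)\nu_i(\tau_2)\nu_j(\tau_3)\nu_j(\tau_4),
\]
where $K$ and $H$ are evaluated at $(A',A'',B',B'')=(\tau_1,\dots,\tau_4)$.

Fix the four labels. Let $u_k=\varphi(\tau_k)-\bar\varphi_i$ for $k=1,2$, and $u_k=\varphi(\tau_k)-\bar\varphi_j$ for $k=3,4$. In expectation, one step multiplies $\Pi$ by $1+\lambda\mu+O_q(\lambda^2)$, where
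\begin{align*}
\mu&=\ip{u_1}{u_2}+\ip{u_3}{u_4}-\tfrac\gamma2\ip{u_1+u_2}{u_3+u_4}\\
&=\tfrac14\bigl(|u_1+u_2|^2+|u_3+u_4|^2-2\gamma\ip{u_1+u_2}{u_3+u_4}\bigr)-\tfrac H4\ \ge\ -\tfrac H4 .
\end{align*}
The last inequality is the reason for halving the correlations. It holds whatever the current state is. Summing over all steps, we obtain
\[
R-I\ge\frac\gamma4\,\E\Bigl[K^2\int_0^Te^{-tH/4}\,dt\Bigr]-O_{q,T}(\lambda)
\ge\gamma G-\frac1T-O_{q,T}(\lambda),
\]
because $\frac{K^2}{H}e^{-TH/4}\le\frac H4e^{-TH/4}\le\frac1T$. This proves~\eqref{eq:gain} for small $\lambda$. As $\pi_i\ge\delta^2$, its error term is at most $2\delta\pi_i$.

It remains to show $I+\gamma G\ge c_pL$. This is clear if $L\le2^{1/p}I$. Otherwise write $L=(1+x)I$ with $x>2^{1/p}-1>2/5$. By~\eqref{eq:L},
\[
xI\le\gamma(I-J)+(2^{1/p}-1)J ,
\]
which forces $x\le\gamma\le1$. For $p\le p_0$ we are done by Lemma~\ref{lem:key} ii). For $p=2$, part i) gives $I+\gamma G\ge(1+\psi(x))I$, where
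\[
\psi(x)=\frac x4\Bigl(\frac{(1+x)^2}2-1\Bigr)^2 .
\]
The function $\psi$ is convex for $x\ge\sqrt2-1$, with $\psi(0.8)=0.07688$ and $\psi'(0.8)=0.5425$. Hence $1+\psi(x)\ge0.64288+0.5425\,x\ge0.59(1+x)$ for $x\le1$.
\end{proof}

\subsection*{Meeting the capacities}

The rounding uses each label $\tau\ne\bot$ exactly $N_\tau$ times in expectation. We use conditioning to make the overflow negligible.

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Let $\zeta>0$ be small in terms of $q$ and $\delta$. Suppose first that $N\le1/\zeta$. For each $a\in X_\ell$ in turn, choose a slot $i$ with its current probability $\Pr[Y_i=a]$, and condition on $Y_i=a$. By (L1), this preserves all pairwise distributions in expectation. At the end $Y^\ell$ is a partial placement, and there is no loss.

Now let $N>1/\zeta$, and apply Lemma~\ref{lem:labels}. We condition until
\begin{equation}\label{eq:uncorr}
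\sum_{i,j}w_iw_j\Gamma_{ij}\le\zeta D^2 ,
\end{equation}
where the sum includes $i=j$. Consider the potential $\Psi=\sum_iw_i\sum_\tau\Var(\one[A_i=\tau])\le2D$. Revealing $A_j$ lowers $\Var(\one[A_i=\tau])$ in expectation by at least $\Cov(\one[A_i=\tau],\one[A_j=\tau'])^2/\pi_j$, for every $\tau'$. So it lowers $\Psi$ by at least $\sum_iw_i\Gamma_{ij}/(q\pi_j)$. If~\eqref{eq:uncorr} fails, this exceeds $\zeta D/q$ for some $j$, since $\sum_jw_j\pi_j\le D$. We then sample this $A_j$ and condition on the outcome.

The expected number of rounds is at most $2q/\zeta$. After $2q/(\zeta\delta)$ rounds we give up and leave all slots empty. This has probability at most $\delta$, and it loses $O(D)$ in value and in filled weight. Conditioning preserves, in expectation, both $\sum_iw_i\pi_i$ and the left-hand side of Lemma~\ref{lem:labels} i).

Assume that~\eqref{eq:uncorr} holds, and run the rounding procedure. Fix $\tau\ne\bot$ and let $\chi_i=\one[\hat A_i=\tau]$. For $i\ne j$, inequality~\eqref{eq:geb} gives
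\[
|\Cov(\chi_i,\chi_j)|\le|\rho_{ij}|\sqrt{\pi_i\pi_j}\le q\delta^{-2}\sqrt{\Gamma_{ij}\pi_i\pi_j}.
\]
For $i\le N$ we have $w_i\Var(\chi_i)\le w_i\sqrt{\Gamma_{ii}}\le\sqrt\zeta D$. For $i>N$ we have $w_i\le D/N\le\zeta D$ and $\Var(\chi_i)\le\pi_i$. By the Cauchy--Schwarz inequality and~\eqref{eq:uncorr},
\begin{equation}\label{eq:var}
\sum_{i,j}w_iw_j|\Cov(\chi_i,\chi_j)|\le\kappa D^2,\qquad\text{where }\kappa=(q\delta^{-2}+2)\sqrt\zeta .
\end{equation}

Keep the label $\tau$ on the $N_\tau$ heaviest slots that received it, and change it to $\bot$ on the others. Let $f(u)=\sum_i\min(w_i,u)\chi_i$. By (L1), $\bar f(u):=\E f(u)\le uN_\tau$. If $u$ is the weight of the heaviest changed slot, then the total weight of the changed slots is
\[
f(u)-uN_\tau\le\sup_{u'\ge0}\bigl(f(u')-\bar f(u')\bigr).
\]
Both $f$ and $\bar f$ are nondecreasing, and $\bar f$ grows continuously from $0$ to at most $D$. Choose $O(\kappa^{-1/4})$ thresholds between which $\bar f$ grows by at most $\kappa^{1/4}D$. At each threshold, $\E|f-\bar f|\le\sqrt\kappa D$ by~\eqref{eq:var}. So the supremum has expectation $O(\kappa^{1/4})D$.

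We choose $\zeta$ so that $q\kappa^{1/4}\le\delta$. Over all labels, the changed slots then have expected weight $O(\delta)D$. Since $d^\circ\le4$, changing them costs $O(\delta)D$ in value. The labels now respect the capacities, and Lemma~\ref{lem:labels} ii) turns them into a partial placement. Its value is as claimed, by Lemma~\ref{lem:edge} and Lemma~\ref{lem:labels} i). Discarding points, giving up and changing labels each add $O(\delta)D$ to the expected weight of the empty slots.
\end{proof}

\section{Two inequalities for random labels}\label{sec:ineq}

We now prove Lemma~\ref{lem:key}. The quantities $L$, $I$ and $G$ depend continuously on the data of the labels, so we may assume that all labels have $r>0$. For a center $o\in F$, represent the labels $A$ and $B$ by the vectors
\[
a=(h_A-o,\ r_A,\ 0),\qquad b=(h_B-o,\ 0,\ r_B)
\]
in $F\oplus\R^2$. Then
\begin{equation}\label{eq:center}
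d^\circ(A,B)=|a-b|^\alpha,\qquad d^+(A,B)\le(|a|+|b|)^\alpha\le2^{\alpha-1}(|a|^\alpha+|b|^\alpha).
\end{equation}
The resulting bound on $L$ depends only on the marginals. So from now on $a$ and $b$ are independent and represent $A'$ and $B'$. We write $d=|a-b|^\alpha$, so that $I=\E\,d$.

\begin{proof}[Proof of Lemma~\ref{lem:key} i)]
Here $\alpha=1$. Choose $o$ to minimize $S=\E|a|+\E|b|$. Then $L\le S$. Let $U$ and $V$ be the projections of $a/|a|$ and $b/|b|$ to $F$. Optimality of $o$ means that $\E U=-\E V=:m$. Put
\[
Q=\frac a{|a|}-\frac b{|b|}-m,\qquad u=\ip{U-m}{V+m}.
\]
By independence,
\[
\E\ip{a-b}{Q}=S+\ip{\E a}m-\ip{\E b}m-\ip{\E a-\E b}m=S .
\]
Also $|Q|^2=2-|m|^2-2u$. The Cauchy--Schwarz inequality gives
\[
L^2\le\bigl(\E[d\,|Q|]\bigr)^2\le I\cdot\E[d\,|Q|^2]\le2I\bigl(I-\E[d\,u]\bigr).
\]
With $\vartheta=L^2/(2I^2)-1>0$, this says that $-\E[d\,u]\ge\vartheta I$.

Let $U'',V''$ be the copies of $U,V$ that belong to $A'',B''$, and let $Z=\ip{U-U''}{V-V''}$. The function $u$ has mean zero in each of its two arguments. Hence~\eqref{eq:phi} gives
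\[
\E[KZ]=4\,\E\bigl[\ip{\varphi(A')}{\varphi(B')}\,u\bigr]=-2\,\E[d\,u]\ge2\vartheta I .
\]
Since $|U-U''|^2\le4$ and $\E|V-V''|^2\le2$, independence gives $\E[|\Delta_A|^2Z^2]\le8\,\E|\Delta_A|^2$. The same holds for $\Delta_B$. By~\eqref{eq:phi} we have $\E H\le2I$, so $\E[HZ^2]\le16I$. Therefore
\[
G\ge\frac{(\E[KZ])^2}{\E[HZ^2]}\ge\frac{\vartheta^2I}4 .\qedhere
\]
\end{proof}

This bound is quadratic in the excess of $L$ over $\sqrt2\,I$. An optimal ratio needs a linear bound. We obtain one by expanding the distance around the squared Euclidean case.

\begin{proof}[Proof of Lemma~\ref{lem:key} ii)]
Let $\beta=1-1/p\le1/2$, so that $\alpha=2-2\beta$. We show that $2^{-1/p}L\le I+O(\beta)G$ whenever $\beta$ is below an absolute constant. This implies the claim.

Choose $o$ to minimize $\E|a|^{2-\beta}+\E|b|^{2-\beta}$, and put $\tilde a=a/|a|^\beta$ and $\tilde b=b/|b|^\beta$. The projections of $\tilde a$ and $\tilde b$ to $F$ then have opposite means $m$ and $-m$. Define
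\[
z=\ip{\tilde a}{\tilde b},\qquad\sigma_a=2^{-\beta}|a|^\alpha,\qquad\sigma_b=2^{-\beta}|b|^\alpha,\qquad\sigma=\sigma_a+\sigma_b,\qquad S=\E\,\sigma .
\]
Then $\E z=-|m|^2$, and $2^{-1/p}L\le S$ by~\eqref{eq:center}.

\emph{Step 1: a pointwise expansion.} Let
\[
\omega=(|a|^2+|b|^2)^{1-\beta},\quad t=\frac{2\ip ab}{|a|^2+|b|^2},\quad v=\frac{|a|^2-|b|^2}{|a|^2+|b|^2},\quad\kappa=\sqrt{1-v^2}\ge|t| .
\]
Direct substitution gives
\[
d=\omega(1-t)^{1-\beta},\qquad\sigma=\omega\,\frac{(1+v)^{1-\beta}+(1-v)^{1-\beta}}2,\qquad2^{1-\beta}z=\omega t\kappa^{-\beta}.
\]
We have $(1-t)^{1-\beta}=1-(1-\beta)t-\sum_{k\ge2}b_kt^k$, where $b_k\ge0$, $\sum_kb_k=\beta$ and $b_2\ge\beta/4$. Hence
\[
\tfrac14\beta\omega v^2\le\omega-\sigma\le\beta\omega v^2 ,
\]
and in particular $\sigma\le\omega\le2\sigma$. By convexity in $\beta$, we have $\kappa^{-\beta}-1\le2\beta(\kappa^{-1/2}-1)\le2\beta\kappa^{-1/2}v^2$. Thus
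\[
|t|(\kappa^{-\beta}-1)\le2\beta|t|^{1/2}v^2\le\beta\bigl(v^2/8+O(t^2)\bigr).
\]
Put $c=(1-\beta)2^{1-\beta}\in[\frac12,2]$. These estimates show that, for an absolute constant $C_1\ge1$,
\begin{equation}\label{eq:expand}
d=\sigma-cz+\beta\xi,\qquad\text{where}\quad\xi\ge\omega(v^2/8-C_1t^2)\quad\text{and}\quad|\xi|\le\omega(3v^2+t^2).
\end{equation}
Let $E_v=\E[\omega v^2]$ and $E_t=\E[\omega t^2]$. Taking expectations gives
\begin{equation}\label{eq:mean}
I\ge S+\tfrac12|m|^2+\beta\,(E_v/8-C_1E_t).
\end{equation}
It remains to bound $E_t$.

\emph{Step 2: $G$ controls the inner product $z$.} Let $\Omega=\sigma+S$. For a function $f(a,b)$, put $\|f\|^2=\E[f^2/\Omega]$. Write $\E_a$ and $\E_b$ for averaging over one argument. Since $\E_b\Omega\le2\Omega$ pointwise, the Cauchy--Schwarz inequality gives $(\E_bf)^2/\Omega\le2\,\E_b[f^2/\Omega]$. The same holds for $\E_a$. Hence the operator $P=(1-\E_a)(1-\E_b)$ has norm $O(1)$.

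By~\eqref{eq:phi}, $Pd=-2\,\E[K\mid a,b]$. By~\eqref{eq:phi} and~\eqref{eq:center}, $\E[H\mid a,b]=O(\Omega)$. The conditional Cauchy--Schwarz inequality now gives $\|Pd\|^2=O(G)$. Next, \eqref{eq:expand} gives $\|\xi\|^2=O(E_v+E_t)$. Finally,
\[
z-Pz=\ip m{\tilde b-\tilde a}+|m|^2 .
\]
As $|\tilde a|^2$, $|\tilde b|^2$ and $|m|^2$ are all $O(\Omega)$, we get $\|z-Pz\|^2=O(|m|^2)$. Since $P\sigma=0$, equation~\eqref{eq:expand} gives $cPz=\beta P\xi-Pd$. Altogether,
\begin{equation}\label{eq:z}
\|z\|^2=O\bigl(G+|m|^2+\beta^2(E_v+E_t)\bigr).
\end{equation}

\emph{Step 3: bounding $E_t$.} Let $0<\eta\le1/8$. Where $\sigma\ge\eta S$, we have
\[
\omega t^2\le4z^2/\sigma\le8z^2/(\eta\Omega).
\]
Elsewhere $\omega t^2\le2\eta S$. By symmetry assume $\E\,\sigma_a\ge S/2$. Then $\E[\sigma_a\one[\sigma_a\ge S/4]]\ge S/4$. If $\sigma_a\ge S/4$ and $\sigma_b<\eta S$, then $|a|^2\ge2|b|^2$, and so $v\ge1/3$. By independence,
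\[
E_v\ge\frac S{36}\Pr[\sigma_b<\eta S]\ge\frac S{36}\Pr[\sigma<\eta S].
\]
Therefore
\[
E_t\le72\eta E_v+\frac8\eta\|z\|^2 .
\]
Insert~\eqref{eq:z}. First fix $\eta$ small enough, and then take $\beta$ small enough. This yields
\[
C_1E_t\le E_v/8+O(G+|m|^2).
\]
Now~\eqref{eq:mean} gives $I\ge S+(\frac12-O(\beta))|m|^2-O(\beta)G\ge S-O(\beta)G$, as required.
\end{proof}

\section{Hardness of approximation}

To conclude, we show that the loss from antipodal to orthogonal points cannot be avoided. We view a weighted graph as a symmetric probability distribution $P$ on $V\times V$, with marginal $\mu$. We use the following result of Raghavendra, Steurer and Tulsiani.

\begin{theorem}[{\cite[Theorem 3.5]{RST}}]\label{thm:rst}
Assume the Small-Set Expansion Hypothesis. For every sufficiently small $\eta>0$, every positive integer $q$ and every $\gamma>0$, it is NP-hard to distinguish the following two cases.
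\begin{description}
\item[Yes:] There are disjoint sets $S_1,\dots,S_q\subseteq V$ with $\mu(S_k)=1/q$ and $P(S_k\times S_k)\ge(1-2\eta)/q$.
\item[No:] Every $S\subseteq V$ satisfies $P(S\times S)\le\mu(S)^{1+\eta/4}+\gamma$.
\end{description}
\end{theorem}

In~\cite{RST} the No case is stated with the Gaussian noise stability at correlation $1-\eta/2$. By hypercontractivity, that quantity is at most $\mu(S)^{1+\eta/4}$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a small $\eta$. Let $q$ be a power of two with $q\,(4/(q\eta))^{1+\eta/4}\le\eta$, and let $\gamma=\eta/q$. Let $u_1,\dots,u_q$ be the rows of a Hadamard matrix, scaled so that $\|2u_k\|_p=1$. For $k\ne l$ we then have $\|u_k\pm u_l\|_p=2^{-1/p}$. The point set consists of $M=\lceil|V|/\eta\rceil$ copies of each of the vectors $\pm u_k$.

Each vertex $v$ gets $n_v=\lfloor\mu(v)qM\rfloor$ left slots and $n_v$ right slots. The vertices with $n_v=0$ have total measure at most $\eta$, and we ignore them. The others satisfy $n_v\ge\mu(v)qM/2$. A left slot of $v$ and a right slot of $v'$ are joined with weight $P(v,v')/(n_vn_{v'})$. We add slots of weight zero until there are $2qM$ slots. The total weight of all pairs is at most $1$.

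In the Yes case, $S_k$ has at most $M$ slots on each side. Place its left slots at $u_k$ and its right slots at $-u_k$. The value is at least $1-4\eta$.

In the No case, fix any placement. Let $f_k(v)$ and $g_k(v)$ be the fractions of the left and of the right slots of $v$ that lie on $\{u_k,-u_k\}$. Since $\sum_vn_v(f_k(v)+g_k(v))\le2M$, the set $T_k=\{v:f_k(v)+g_k(v)\ge\eta\}$ has measure at most $4/(q\eta)$. Moreover $\sum_kf_k(v)=\sum_kg_k(v)=1$. So the pairs that are placed on a common axis have weight
\[
\sum_k\sum_{v,v'}P(v,v')f_k(v)g_k(v')\le2\eta+\sum_kP(T_k\times T_k)\le4\eta .
\]
These pairs have distance at most $1$, and all others have distance $2^{-1/p}$. The value is therefore at most $2^{-1/p}+4\eta$. Choosing $\eta$ small in terms of $\eps$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Sticky} S.~Abbasi-Zadeh, N.~Bansal, G.~Guruganesh, A.~Nikolov, R.~Schwartz and M.~Singh. Sticky Brownian rounding and its applications to constraint satisfaction problems. SODA 2020. arXiv:1812.07769.

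\bibitem{AHS} E.~M.~Arkin, R.~Hassin and M.~Sviridenko. Approximating the maximum quadratic assignment problem. \emph{Inform. Process. Lett.} 77 (2001), 13--16.

\bibitem{BRS} B.~Barak, P.~Raghavendra and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011. arXiv:1104.4680.

\bibitem{BLY} A.~Borodin, A.~Jain, H.~C.~Lee and Y.~Ye. Max-sum diversification, monotone submodular functions and dynamic updates. arXiv:1203.6397.

\bibitem{CEZ} A.~Cevallos, F.~Eisenbrand and R.~Zenklusen. Max-sum diversity via convex programming. SoCG 2016. arXiv:1511.07077.

\bibitem{CEZ2} A.~Cevallos, F.~Eisenbrand and R.~Zenklusen. Local search for max-sum diversification. SODA 2017. arXiv:1607.04557.

\bibitem{Eldan} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{GW} M.~X.~Goemans and D.~P.~Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM} 42 (1995), 1115--1145.

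\bibitem{HRT} R.~Hassin, S.~Rubinstein and A.~Tamir. Approximation algorithms for maximum dispersion. \emph{Oper. Res. Lett.} 21 (1997), 133--137.

\bibitem{MMS} K.~Makarychev, R.~Manokaran and M.~Sviridenko. Maximum quadratic assignment problem: reduction from maximum label cover and LP-based approximation algorithm. arXiv:1403.7721.

\bibitem{NS} V.~Nagarajan and M.~Sviridenko. On the maximum quadratic assignment problem. \emph{Math. Oper. Res.} 34 (2009), 859--868.

\bibitem{RST} P.~Raghavendra, D.~Steurer and M.~Tulsiani. Reductions between expansion problems. CCC 2012. arXiv:1011.2586.

\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012. arXiv:1110.1064.

\bibitem{Sch} I.~J.~Schoenberg. Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\end{thebibliography}

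\end{document}
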